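# Optimal communication complexity of decentralized nonconvex optimization with compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi, Zhang, Yang, Chai and Johansson proved that decentralized nonconvex optimization with compressed messages converges at rate $O(1/T)$, and linearly under the Polyak–Łojasiewicz (PŁ) condition. We determine how these rates depend on the network condition number $\chi$ and the compression parameter $\varphi$. For compressors with bounded relative error, the worst-case number of rounds is $\Theta(\sqrt\chi/\varphi)$ times the complexity of gradient descent, with no logarithmic factor, apart from a start-up cost independent of the accuracy. For compressors that are accurate only on a ball, such as the 1-bit quantizer, we improve the best known rate from $O(1/\sqrt T)$ to $O(1/T)$. The main tool is an accelerated gossip step that tolerates a constant relative error in its messages.

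## 1. Setting

There are $n\ge2$ agents on a connected undirected graph. Agent $i$ holds a function $f_i:\mathbb R^d\to\mathbb R$ with $L$-Lipschitz gradient. The objective is $f=\frac1n\sum_i f_i$, and $f^*=\inf f>-\infty$. We write $|\cdot|$ for the Euclidean norm. For $0<\nu\le L$, we call $f$ *$\nu$-PŁ* if $|\nabla f|^2\ge2\nu(f-f^*)$ everywhere.

A *gossip matrix* $W$ is symmetric, has $W_{ij}=0$ for distinct non-adjacent $i,j$, has kernel $\operatorname{span}(\mathbf 1)$, and has all other eigenvalues in $[1/\chi,1]$. An example is the graph Laplacian divided by its largest eigenvalue.

In one **round**, each agent broadcasts one output of a compressor $\mathcal C$ to its neighbours. Nothing else is transmitted, not even a scalar. We consider two classes of compressors, with $\varphi\in(0,1]$.

- **(Glob)** $\mathbb E|\mathcal C(x)-x|^2\le(1-\varphi)|x|^2+c_0$ for all $x$, with fresh randomness at each call.
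- **(Loc)** $\mathcal C$ is deterministic, and $|\mathcal C(x)-x|_p\le1-\varphi$ whenever $|x|_p\le1$. Here $1\le p\le\infty$.

After rescaling, (Glob) contains Assumption 1 of [1] (take $c_0=0$) and Assumption 2 (take $\varphi=1$). Class (Loc) is Assumption 3 of [1]. Up to rescaling, these are also the two classes of [5].

For (Loc), put $\omega=d^{|1/p-1/2|}$, and let $D$ be a known upper bound on the diameter. Define

$$
\tau=\frac{\sqrt\chi}{\varphi}\quad\text{for (Glob)},\qquad
\tau=\sqrt\chi\Big(\frac{\log 2\omega}{\varphi}+\log\log 4n\chi\Big)+D\quad\text{for (Loc)}.
$$

One may always take $D=\lceil\sqrt\chi\log 2n\rceil$, by a classical argument. The rescaled Chebyshev polynomial $Q$ of that degree has $Q(0)=1$ and $|Q|<1/n$ on $[1/\chi,1]$, so $Q(W)$ has no zero entry.

We stack the agents' vectors as rows $x_i$ of $X\in\mathbb R^{n\times d}$, with mean $\bar x$. For such matrices we use the **normalized** inner product $\langle X,Y\rangle=\frac1n\sum_i x_i^\top y_i$ and its norm $\|\cdot\|$. Let $\Pi=I-\mathbf 1\mathbf 1^\top/n$, so that $\|\Pi X\|^2=\frac1n\sum_i|x_i-\bar x|^2$. In our results, implied constants are absolute.

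## 2. Previous work and new results

### Previous work

**Global compressors.** Theorems 1–6 of [1] give the rate $O(1/T)$ and a linear rate under PŁ. The dependence on the network and the compressor is left there as future work. For $c_0=0$ and fixed problem data, BEER [2] and MoTEF [3] reach $\mathbb E|\nabla f|^2\le\varepsilon^2$ in $O(\chi^3/(\varphi\varepsilon^2))$ rounds. CED-EF [4] improves this to $O(\chi^2/(\varphi\varepsilon^2))$, the best bound we know.

**Local compressors.** Theorem 7 of [1] requires PŁ and a known lower bound on $\nu$. Without PŁ, Wang et al. [5] prove the rate $O(T^{-1/2})$, or $O(T^{-2/3})$ if one uncompressed round is allowed.

**Averaging.** CHOCO-Gossip [6] needs $O(\chi^2\varphi^{-1}\log(1/\varepsilon))$ rounds, and [8] adds momentum to it. Ascent-gossip [7] needs $O(\sqrt\chi\,\varphi^{-1}\log\chi\,\log(1/\varepsilon))$ rounds. Its factor $\log\chi$ comes from reducing the relative squared error of each message to $O(\chi^{-2})$. Its application to offline optimization is left open in [7].

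**Lower bounds.** The factor $\sqrt\chi$ is necessary without compression [10, 11, 12]. The factor $1/\varphi$ is necessary with a central server [9]. A joint lower bound is known for online convex regret [13].

### New results

Let $X^{\rm in}$ contain arbitrary starting points, with mean $\bar x^0$, and let $\Delta>0$ satisfy $f(\bar x^0)-f^*\le\Delta$. Our algorithm has an arbitrary initial scale $s_0>0$. For (Glob) with $c_0=0$, we also allow $s_0=0$. Put

$$
\Gamma=L\|X^{\rm in}\|^2+Ls_0^2+\frac1{Ln}\sum_i|\nabla f_i(\bar x^0)|^2 .
$$

**Theorem 1 (upper bounds).** Let $\mathcal C$ be in (Glob) or (Loc). Let $w\ge0$ be an integer, and put $\Delta_w=\Delta+2^{2-w}\Gamma$. The algorithm of Section 5, with $J=5$, uses one gradient per agent per iteration and satisfies

$$
\sum_{k\ge0}\mathbb E\big[|\nabla f(\bar x^k)|^2+2L^2\|\Pi X^k\|^2\big]\le4L\Delta_w .
$$

If $f$ is $\nu$-PŁ, the same algorithm, which does not use $\nu$, satisfies

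$$
\mathbb E\big[f(\bar x^k)-f^*+L\|\Pi X^k\|^2\big]\le\Big(1-\frac{\nu}{2L}\Big)^k\Delta_w .
$$

The initialization and the first $K$ iterations take $O(\tau(w+K))$ rounds. For (Loc), at most $D\log_2(1+\Delta_w/(Ls_0^2))$ further rounds are needed in total.

With $w=0$, this gives the rate $O(1/T)$ in the number $T$ of rounds, for both classes and without a prescribed horizon. With $w=K$, we have $\Delta_w\le2\Delta$ once $K\ge\log_2(4\Gamma/\Delta)$. For (Glob), it therefore suffices to use

$$
O\Big(\frac{\sqrt\chi}{\varphi}\Big[\frac{L\Delta}{\varepsilon^2}+\log\Big(2+\frac\Gamma\Delta\Big)\Big]\Big)
\quad\text{and}\quad
O\Big(\frac{\sqrt\chi}{\varphi}\Big[\frac L\nu\log\frac\Delta\varepsilon+\log\Big(2+\frac\Gamma\Delta\Big)\Big]\Big)
\tag{1}
$$

rounds. The first bound gives $\mathbb E|\nabla f|^2\le\varepsilon^2$ at a uniformly chosen iterate. The second gives $\mathbb Ef-f^*\le\varepsilon$ under PŁ, for $\varepsilon\le\Delta/2$.

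For the lower bounds, a *$T$-round algorithm* lets each agent query $(f_i(x),\nabla f_i(x))$ before, between and after $T$ rounds. Its output $\hat x$ is any vector in the span of all agents' query points. We cover two kinds of algorithm.

- *Zero-respecting algorithms* may be randomized. Each query and compressor input of an agent is supported on coordinates that were nonzero in some gradient it computed or message it received.
- *Deterministic algorithms* choose queries and compressor inputs as arbitrary functions of the agent's history. The number of queries has an arbitrary finite bound independent of $d$.

**Theorem 2 (lower bounds).** For every $\chi\ge4$ and $\varphi\in(0,1]$, there are a graph with a gossip matrix of parameter $\chi$, and a (Glob) compressor with parameter $\varphi$ and $c_0=0$, with the following property. Fix $L,\Delta>0$ and a zero-respecting or deterministic $T$-round algorithm.

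(a) There is an instance on which

$$
\mathbb E|\nabla f(\hat x)|^2\ge\frac{L\Delta}{960\,(1+2\varphi T/\sqrt\chi)} .
$$

(b) If $L/\nu\ge960$, there is a $\nu$-PŁ instance on which

$$
\mathbb Ef(\hat x)-f^*\ge\frac{\Delta}{81}\exp\Big(-3840\,\frac{\varphi\nu T}{L\sqrt\chi}\Big).
$$

Both instances satisfy $f(0)-f^*\le\Delta$, and $\Gamma\le2\Delta$ when $X^{\rm in}=0$ and $s_0=0$.

Thus the leading terms in (1) are optimal up to absolute constants, for $\varepsilon^2\le L\Delta/1920$ and $\varepsilon\le\Delta/81^2$ respectively.

**Theorem 3 (stochastic gradients).** Let $\mathcal C$ be in (Glob), and let $\varepsilon^2\le L\Delta$. Suppose the agents have independent unbiased gradient samples with variance at most $\sigma^2$. With minibatches, the algorithm reaches $\mathbb E[|\nabla f(\bar x)|^2+2L^2\|\Pi X\|^2]\le3\varepsilon^2$ using

$$
O\Big(\frac{L\Delta}{\varepsilon^2}+\frac{L\Delta\sigma^2}{n\varepsilon^4}\Big)\ \text{samples per agent}
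$$

and

$$
O\Big(\frac{\sqrt\chi}\varphi\Big[\frac{L\Delta}{\varepsilon^2}\log\Big(2+\min\Big\{n,\frac{\sigma^2}{\varepsilon^2}\Big\}\Big)+\log\Big(2+\frac\Gamma\Delta\Big)\Big]\Big)\ \text{rounds}.
$$

Counting samples plus rounds, with the problem data fixed, linear speedup begins after time $O(n\chi\log^2n/\varphi^2)$. The corresponding bound in [4], which uses no minibatches, is $O(n^3\chi^4/\varphi^4)$.

Finally, Proposition 5 below solves compressed averaging in $O(\sqrt\chi\,\varphi^{-1}\log(1/\varepsilon))$ rounds. This removes the factor $\log\chi$ from [7].

## 3. Accelerated gossip with constant relative error

As in [6], agent $i$ has a private vector $x_i$ and a public copy $h_i$, known to itself and its neighbours. We apply Nesterov's extrapolation [16] to both. Set

$$
a=\frac1{3\sqrt\chi},\qquad \beta=\frac{1-a}{1+a}.
$$

Starting from $X_{-1}=X_0$ and $H_{-1}=H_0$, iterate

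$$
\begin{aligned}
Y_t&=X_t+\beta(X_t-X_{t-1}), & P_t&=H_t+\beta(H_t-H_{t-1}),\\
H_{t+1}&=P_t+\widehat U_t, & X_{t+1}&=Y_t-\tfrac14WH_{t+1}.
\end{aligned}\tag{2}
$$

Here $\widehat U_t$ is the transmitted approximation of $U_t=Y_t-P_t$. Since $\mathbf 1^\top W=0$, the mean of $X_t$ never changes.

Let $E_t=\widehat U_t-U_t$ and $R_t=X_t-H_t$. Write $\|Z\|_\dagger^2=\langle Z,W^\dagger Z\rangle$, where $W^\dagger$ is the pseudoinverse. Define

$$
\begin{aligned}
\mathcal E(X,H)&=\|\Pi X\|^2+\|X-H\|^2, & q_t&=\Pi\big(X_t-(1-a)X_{t-1}\big),\\
\Phi_t&=\|\Pi X_t\|^2+4\|q_t\|_\dagger^2, & \Psi_t&=\Phi_t+\|R_t\|^2+\tfrac14\|R_{t-1}\|^2 .
\end{aligned}
$$

Since $q_0=a\Pi X_0$ and $4a^2\chi=4/9$,

$$
\mathcal E(X_t,H_t)\le\Psi_t,\qquad \Psi_0\le\tfrac32\,\mathcal E(X_0,H_0).\tag{3}
$$

Since $U_t=(1+\beta)R_t-\beta R_{t-1}$,

$$
\|U_t\|^2\le6\|R_t\|^2+3\|R_{t-1}\|^2\le12\Psi_t.\tag{4}
$$

**Lemma 4.** For arbitrary errors $E_t$,

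$$
\Psi_{t+1}\le(1-a)\Psi_t+5\Big(\|E_t\|^2-\tfrac1{100}\|U_t\|^2\Big).
$$

*Proof.* Write $x=\Pi X_t$, $y=\Pi Y_t$, $z=\Pi H_{t+1}$, $e=\Pi E_t$ and $g=\frac14Wz$. Then $z=y+e$ and $(1+a)y=x+q_t$. Put

$$
b=y-(1-a)x=(1-a)q_t+a^2y .
$$

By (2),

$$
\Pi X_{t+1}=z-(e+g),\qquad q_{t+1}=b-g,\qquad R_{t+1}=-(E_t+g).
$$

Expanding the squares and using $W^\dagger g=z/4$ gives

$$
\begin{aligned}
\|\Pi X_{t+1}\|^2&=\|z\|^2-2\langle z,e\rangle-\tfrac12\langle z,Wz\rangle+\|e+g\|^2,\\
4\|q_{t+1}\|_\dagger^2&=4\|b\|_\dagger^2-2\langle z,b\rangle+\tfrac14\langle z,Wz\rangle .
\end{aligned}
$$

We bound the sum in three parts. First, $e+b=z-(1-a)x$, so

$$
\|z\|^2-2\langle z,e+b\rangle=-\|z\|^2+2(1-a)\langle z,x\rangle\le(1-a)\|x\|^2-a\|z\|^2 .
$$

Second, $b$ is a convex combination of $q_t$ and $ay$, so

$$
4\|b\|_\dagger^2\le4(1-a)\|q_t\|_\dagger^2+4a^3\chi\|y\|^2
\le4(1-a)\|q_t\|_\dagger^2+a\|z\|^2+a\|e\|^2 .
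$$

Third, $W^2\preceq W$ gives

$$
\tfrac14\langle z,Wz\rangle\ge4\|g\|^2\ge2\|R_{t+1}\|^2-4\|E_t\|^2,
$$

while $\|e+g\|=\|\Pi R_{t+1}\|\le\|R_{t+1}\|$. Adding the three parts yields

$$
\Phi_{t+1}+\|R_{t+1}\|^2\le(1-a)\Phi_t+5\|E_t\|^2.\tag{5}
$$

By (4) and $1-a\ge2/3$,

$$
\tfrac14\|R_t\|^2+\tfrac1{20}\|U_t\|^2\le0.55\|R_t\|^2+0.15\|R_{t-1}\|^2
\le(1-a)\big(\|R_t\|^2+\tfrac14\|R_{t-1}\|^2\big).
$$

Adding this to (5) proves the lemma. ∎

The proof treats compression as a shift of the point where a gradient is evaluated, in the spirit of [17]. Two features avoid a factor $\log\chi$. The coefficient of $\|R_{t+1}\|^2$ in (5) does not depend on $\chi$. The weight $W^\dagger$ makes the constants in (3) independent of $\chi$ as well.

## 4. A mixing routine for both classes

A *state* is a triple $\mathbf X=(X,H,s)$, where $s$ is a scale known to all agents. Its *discrepancy* is

$$
\mathcal D(\mathbf X)=\mathcal E(X,H)+s^2 .
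$$

The routine **Mix** has three steps.

1. For (Loc) only: double $s$ as long as $\mu>12\sqrt n\,s$, where $\mu=\max_i\big(|x_i-h_i|+|(WH)_i|\big)$.
2. Let $s'$ be the current scale, and put $\zeta=as'^2/20$. Run $m=\lceil6\sqrt\chi\rceil$ steps of (2) from $(X,H)$. Transmit each row of $U_t$ with the encoder below.
3. Return $(X_m,H_m,s'/2)$.

Step 1 is a form of zooming [18]. Both encoders repeatedly compress a residual, as in [9]. Given a row $u$ and scales $\lambda_j>0$ known to the receivers, put $r_0=u$, broadcast $\mathcal C(r_j/\lambda_j)$, and set

$$
r_{j+1}=r_j-\lambda_j\,\mathcal C(r_j/\lambda_j).
$$

The decoded vector is $\hat u=\sum_j\lambda_j\mathcal C(r_j/\lambda_j)$, so $u-\hat u$ is the last residual. We arrange that

$$
\mathbb E|\hat u-u|^2\le\tfrac1{100}|u|^2+\zeta.\tag{6}
$$

**Encoder for (Glob).** Use $\lceil5/\varphi\rceil$ rounds with a constant scale $\lambda=\sqrt{\varphi\zeta/c_0}$, or $\lambda=1$ if $c_0=0$. Then

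$$
\mathbb E|r_{j+1}|^2\le(1-\varphi)\mathbb E|r_j|^2+\varphi\zeta .
$$

Since $e^{-5}<1/100$, this gives (6).

**Bits for (Loc).** One round can carry a bit. Indeed, the first coordinate of $\mathcal C(\pm e_1)$ is within $1-\varphi<1$ of $\pm1$, so its sign identifies the input. Each test in Step 1 is an OR of locally computable bits. All agents therefore learn its result by flooding for $D$ rounds.

**Encoder for (Loc).** Suppose that

$$
|u|\le1280\,n\chi^2\sqrt\zeta.\tag{7}
$$

Let $\ell\ge0$ be the least integer with $|u|\le S:=2^\ell\sqrt\zeta$. Then $S^2\le4|u|^2+\zeta$. By (7), the agent can send $\ell$ in a fixed number $O(\log\log4n\chi)$ of rounds.

Put $c_p=\max\{1,d^{1/p-1/2}\}$, so that $|v|_p\le c_p|v|\le\omega|v|_p$ for all $v$. Use the scales $\lambda_j=c_pSe^{-\varphi j}$ for $\lceil\varphi^{-1}\log20\omega\rceil$ rounds. By (Loc) and induction, $|r_j|_p\le\lambda_j$. Hence $|\hat u-u|\le S/20$, and (6) holds deterministically.

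**Proposition 5.** Mix preserves the mean of $X$, and

$$
\mathbb E\,\mathcal D(\mathrm{Mix}(\mathbf X))\le\tfrac12\mathcal D(\mathbf X).
$$

For (Glob), each call takes $O(\tau)$ rounds. For (Loc), consider $N$ successive calls, between which $X$ may be changed arbitrarily. If the initial and final scales are $s_0$ and $s_{\rm end}$, these calls take at most $O(N\tau)+D\max\{0,\log_2(s_{\rm end}/s_0)\}$ rounds.

*Proof.* Write $\mathcal E=\mathcal E(X,H)$ and $R=X-H$. We first show that

$$
s'^2\le s^2+\mathcal E/4.\tag{8}
$$

This is clear if no doubling occurs. Otherwise $6\sqrt n\,s'<\mu$. Since $\|WH\|\le\|\Pi X\|+\|R\|$, we have $\mu\le3\sqrt{n\mathcal E}$, and (8) follows.

If (6) holds in all steps before $t$, then Lemma 4, (3) and $5\zeta/a=s'^2/4$ give

$$
\mathbb E\Psi_t\le\tfrac32(1-a)^t\mathcal E+\tfrac14s'^2.\tag{9}
$$

For (Glob), this proves (9) for all $t\le m$.

For (Loc), we must also check (7). At the end of Step 1,

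$$
\sqrt{\mathcal E}\le2\|R\|+\chi\|WH\|\le3\chi\mu\le36\chi\sqrt n\,s' .
$$

If (9) holds at step $t$, then by (4) every row $u$ of $U_t$ satisfies

$$
|u|^2\le12n\Psi_t\le n(18\mathcal E+3s'^2)\le(160\,n\chi s')^2 .
$$

Since $s'=\sqrt{60\sqrt\chi\,\zeta}\le8\chi\sqrt\zeta$, this implies (7), and hence (6), at step $t$. By induction, (9) holds for all $t\le m$.

Now $am\ge2$ and $\frac32e^{-2}<\frac14$. By (3), (8) and (9),

$$
\mathbb E\,\mathcal D(\mathrm{Mix}(\mathbf X))\le\tfrac14\mathcal E+\tfrac12s'^2\le\tfrac38\mathcal E+\tfrac12s^2\le\tfrac12\mathcal D(\mathbf X).
$$

Step 2 takes $O(\tau)$ rounds. Each call halves the scale once, so in class (Loc) the $N$ calls contain exactly $N+\log_2(s_{\rm end}/s_0)$ doublings. They therefore contain $2N+\log_2(s_{\rm end}/s_0)$ tests, each of $D$ rounds. ∎

## 5. The algorithm and the proofs of Theorems 1 and 3

The outer loop is gradient tracking [19] with several gossip steps per gradient, as in [11, 12]. For a state $\mathbf X=(X,H,s)$, write $\mathbf X+Z=(X+Z,H,s)$. This operation needs no communication, and

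$$
\mathcal D(\mathbf X+Z)\le2\mathcal D(\mathbf X)+4\|Z\|^2.\tag{10}
$$

The algorithm keeps two states $\mathbf X^k$ and $\mathbf V^k$, with first components $X^k$ and $V^k$. Row $i$ of $G^k$ is the gradient, or gradient estimate, of $f_i$ at $x_i^k$. Fix $\eta=1/(2L)$ and integers $w\ge0$ and $J\ge5$.

**Initialization.**

$$
\mathbf X^0=\mathrm{Mix}^w(X^{\rm in},0,s_0),\qquad \mathbf V^0=\mathrm{Mix}^w(\eta G^0,0,s_0).
$$

**Iteration.**

$$
\mathbf X^{k+1}=\mathrm{Mix}^J(\mathbf X^k-V^k),\qquad
\mathbf V^{k+1}=\mathrm{Mix}^J\big(\mathbf V^k+\eta(G^{k+1}-G^k)\big).
$$

We treat exact and stochastic gradients together. Given the past, let the errors in the rows of $G^k$ be independent and centred, each with variance at most $\varsigma^2$. Exact gradients correspond to $\varsigma=0$.

Since Mix preserves means,

$$
\bar v^k=\eta\bar g^k,\qquad \bar x^{k+1}=\bar x^k-\bar v^k .
$$

Put $\theta=2^{-J}\le1/32$, and define

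$$
A_k=\mathbb E\mathcal D(\mathbf X^k),\quad B_k=\mathbb E\mathcal D(\mathbf V^k),\quad C_k=A_k+B_k,\quad v_k=\mathbb E|\bar v^k|^2 .
$$

**Discrepancy.** We have

$$
\mathbb E\|V^k\|^2\le B_k+v_k,\qquad
\mathbb E\|X^{k+1}-X^k\|^2\le v_k+2A_{k+1}+2A_k .
$$

Successive gradient errors are uncorrelated, so smoothness gives

$$
\mathbb E\|G^{k+1}-G^k\|^2\le2L^2\,\mathbb E\|X^{k+1}-X^k\|^2+4\varsigma^2 .
$$

Proposition 5 and (10) now yield

$$
\begin{aligned}
A_{k+1}&\le\theta(2A_k+4B_k+4v_k),\\
B_{k+1}&\le\theta(2B_k+2v_k+4A_{k+1}+4A_k+4\varsigma^2/L^2).
\end{aligned}
$$

Adding gives $(1-4\theta)C_{k+1}\le6\theta(C_k+v_k)+4\theta\varsigma^2/L^2$. Therefore

$$
C_{k+1}\le\tfrac14(C_k+v_k)+5\theta\varsigma^2/L^2.\tag{11}
$$

**Descent.** Let $u=\frac\eta n\sum_i\nabla f_i(x_i^k)$ and $g=\nabla f(\bar x^k)$. Given the history up to $X^k$, the vector $\bar v^k$ has mean $u$ and variance at most $\varsigma^2/(4nL^2)$. Moreover,

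$$
-g^\top u=L|u-\eta g|^2-L|u|^2-\frac{|g|^2}{4L},\qquad |u-\eta g|^2\le\tfrac14\|\Pi X^k\|^2 .
$$

Taking expectations in $f(\bar x^{k+1})\le f(\bar x^k)-g^\top\bar v^k+\frac L2|\bar v^k|^2$ gives

$$
\mathbb Ef(\bar x^{k+1})\le\mathbb Ef(\bar x^k)-\frac{\mathbb E|g|^2}{4L}+\frac L4A_k-\frac L2v_k+\frac{\varsigma^2}{4nL}.
$$

Set $\Lambda_k=\mathbb Ef(\bar x^k)-f^*+LC_k\ge0$. Adding $L$ times (11), we obtain

$$
\Lambda_{k+1}\le\Lambda_k-\frac{\mathbb E|\nabla f(\bar x^k)|^2+2L^2C_k}{4L}+\frac{\varsigma^2}{4L}\Big(\frac1n+20\theta\Big).\tag{12}
$$

**Initial value.** By Proposition 5,

$$
A_0\le2^{-w}\big(2\|X^{\rm in}\|^2+s_0^2\big),\qquad B_0\le2^{-w}\big(2\eta^2\mathbb E\|G^0\|^2+s_0^2\big).
$$

Also $\mathbb E\|G^0\|^2\le\frac2n\sum_i|\nabla f_i(\bar x^0)|^2+2L^2A_0+\varsigma^2$. Hence

$$
\Lambda_0\le\Delta+2^{-w}(4\Gamma+\varsigma^2/L).\tag{13}
$$

**Proof of Theorem 1.** Take $\varsigma=0$, so that $\Lambda_0\le\Delta_w$. Summing (12) and using $C_k\ge\mathbb E\|\Pi X^k\|^2$ proves the first inequality. Under PŁ, (12) and $\nu\le L$ give $\Lambda_{k+1}\le(1-\nu/(2L))\Lambda_k$, which proves the second.

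Each of the two states passes through $w+5K$ calls of Mix. For (Loc) the run is deterministic, so each final scale satisfies

$$
s_{\rm end}^2\le C_K\le\Lambda_K/L\le\Delta_w/L .
$$

The count of rounds follows from Proposition 5. ∎

**Proof of Theorem 3.** Use batches of size $\max\{1,\lceil\sigma^2/(n\varepsilon^2)\rceil\}$, so that $\varsigma^2\le\min\{\sigma^2,n\varepsilon^2\}$. Choose

$$
J=5+\Big\lceil\log_2\Big(1+\frac{\varsigma^2}{\varepsilon^2}\Big)\Big\rceil,\quad
w=\Big\lceil\log_2\Big(1+\frac{4\Gamma+\varsigma^2/L}{\Delta}\Big)\Big\rceil,\quad
K=\Big\lceil\frac{8L\Delta}{\varepsilon^2}\Big\rceil .
$$

Then $\Lambda_0\le2\Delta$ by (13). Summing (12) shows that an iterate with $k$ uniform in $\{0,\dots,K-1\}$ has expected error at most

$$
8L\Delta/K+\varsigma^2/n+20\theta\varsigma^2\le3\varepsilon^2 .
$$

Since $\varepsilon^2\le L\Delta$, we have $w=O(J+\log(2+\Gamma/\Delta))$. The run uses $K+1$ batches and $O(\tau(w+JK))$ rounds, which gives the stated counts. ∎

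## 6. Proof of Theorem 2

We split a chain function between distant agents, as in [20, 10, 11], and delay progress by random dropping, as in [9]. The chain has partial derivatives of one sign, as in [14], and geometric weights in the PŁ case, as in [15]. Auxiliary notation in this section is independent of Sections 3–5.

### 6.1 The chain

Let $\alpha(v)=\int_{-\infty}^v\max\{1-|t|,0\}\,dt$, and define

$$
h(u,v)=1-\alpha(4u-1)\,\alpha(v)+\tfrac12\min\{v,0\}^2,\qquad \gamma(u,v)=-\partial_vh(u,v).
$$

We use three properties.

- **(H1)** We have $h\ge0$, $h(1,1)=0$, $h(1,0)=\frac12$, $h(0,0)=1$ and $\nabla h(0,0)=0$. Both partial derivatives are nonpositive everywhere.
- **(H2)** The gradient $\nabla h$ is $20$-Lipschitz.
- **(H3)** Always $h\le1+\gamma^2/2$. If $u\ge\frac12$, then $h\le2\gamma^2$. If $u\ge\frac12>v$, then $\gamma\ge\frac12$.

Property (H1) follows from the formula. For (H2), the derivatives $h_{uu},h_{uv},h_{vv}$ are bounded almost everywhere in absolute value by $16,4,2$.

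The first claim of (H3) follows from $\gamma\ge\max\{-v,0\}$. For the others, let $u\ge\frac12$, so that $\alpha(4u-1)=1$. If $v\ge1$, then $h=0$. If $0\le v\le1$, then $\gamma=1-v$ and $h=\gamma^2/2$. If $v\le0$, then $\gamma=\max\{1,|v|\}$ and $h\le\frac32\gamma^2$.

For $0<\rho\le1$ and $z\in\mathbb R^N$, put $y_0=1$, $y_j=z_j/\rho^j$ and

$$
F(z)=\sum_{j=1}^N\rho^{2j}h(y_{j-1},y_j).
$$

Then $\min F=0$ and $F(0)\le\sum_{j=1}^N\rho^{2j}$. Let $F_{\rm odd}$ and $F_{\rm even}$ be the sums over odd and even $j$. Within each sum the terms involve disjoint variables, so both sums have $20$-Lipschitz gradients.

Write $\gamma_j=\gamma(y_{j-1},y_j)$. The partial derivatives of $h$ have the same sign, so

$$
|\nabla F(z)|^2\ge\sum_j\rho^{2j}\gamma_j^2.\tag{14}
$$

Let $j_*$ be the first index with $y_{j_*}<\frac12$, if there is one. By (H3), $\gamma_{j_*}\ge\frac12$. In particular,

$$
|\nabla F(z)|\ge\tfrac12\qquad\text{if }\rho=1\text{ and }z_N=0.\tag{15}
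$$

Now let $\rho^2=1-1/M$ with $M\ge2$. By (H3),

$$
F(z)\le2\sum_j\rho^{2j}\gamma_j^2+\sum_{j>j_*}\rho^{2j},
$$

where the last sum is empty if $j_*$ does not exist. Otherwise it is at most $(M-1)\rho^{2j_*}\le4(M-1)\rho^{2j_*}\gamma_{j_*}^2$. With (14), this gives

$$
F\le4M|\nabla F|^2\qquad\text{everywhere}.\tag{16}
$$

### 6.2 The network and the instance

Let $m=\lfloor\sqrt\chi/2\rfloor\ge1$, and take the path on $n=3m$ agents. Its Laplacian has eigenvalues $4\sin^2(\pi k/(2n))$ for $0\le k<n$. The ratio of the largest to the smallest positive eigenvalue is $\cot^2(\pi/(2n))\le4m^2\le\chi$.

Let $\mathcal C(x)=x$ with probability $\varphi$, and $\mathcal C(x)=0$ otherwise, independently over agents and rounds. In the second case we call the message *erased*. This compressor is in (Glob) with $c_0=0$.

Let $B$ have orthonormal columns $b_1,\dots,b_N\in\mathbb R^d$, and let $\lambda>0$. Assign the functions as follows.

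- The first $m$ agents, called *left*, hold $\frac{L\lambda^2}{20}F_{\rm odd}(B^\top x/\lambda)$.
- The last $m$ agents, called *right*, hold $\frac{L\lambda^2}{20}F_{\rm even}(B^\top x/\lambda)$.
- The other agents hold the zero function.

Each $f_i$ is nonnegative with $L$-Lipschitz gradient, and

$$
f(x)=\frac{L\lambda^2}{60}F(B^\top x/\lambda),\qquad f^*=0 .
$$

Nonnegativity and smoothness give $|\nabla f_i(0)|^2\le2Lf_i(0)$. Hence $\Gamma\le2f(0)$ when $X^{\rm in}=0$ and $s_0=0$.

### 6.3 The speed of information

**Lemma 6.** Put $\ell_*=\lfloor1+4\varphi T/\sqrt\chi\rfloor$. For any $N,\rho,\lambda$, one can choose $d$ and $B$ so that, with probability at least $\frac12$, we have $b_j^\top\hat x=0$ for all $j>\ell_*$.

*Proof.* Give each agent a *level*, initially $1$ for left agents and $0$ for the others. In each round, an agent takes the maximum of its own level and the previous levels of those neighbours whose messages were not erased. Left agents then round up to an odd integer, and right agents to an even integer. Levels depend only on the erasure pattern.

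We claim that $B$ can be chosen so that, in every pattern,

$$
\text{each query made at level }\ell\text{ is orthogonal to }b_j\text{ for all }j>\ell.\tag{17}
$$

By parity, an agent at level $\ell$ does not hold term $\ell+1$ of $F$. At a query satisfying (17), each term $j\ge\ell+2$ is evaluated at $(0,0)$, where it has value $\rho^{2j}$ and gradient zero. The answer therefore equals that of the *truncated* function, in which those terms are replaced by these constants. The truncated function involves only $b_1,\dots,b_\ell$, and its gradient lies in their span.

For a zero-respecting algorithm, take $B=I_N$. Then (17) follows by induction over queries and rounds.

For a deterministic algorithm, consider the modified run in which every query is answered by the truncated function of the agent's current level. An agent at level $\ell$ has received unerased messages only from agents then at level at most $\ell$. By induction on time, its history depends only on the pattern and on $b_1,\dots,b_\ell$.

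For $\ell=0,\dots,N-1$ in turn, choose a unit vector $b_{\ell+1}$ orthogonal to $b_1,\dots,b_\ell$ and to all queries made at levels at most $\ell$, in all $2^{nT}$ patterns. This is possible if $d\ge N+2^{nT}Q$, where $Q$ bounds the total number of queries. The modified run then satisfies (17). Its answers are therefore the true answers, so it is the true run. This proves the claim.

It remains to bound the maximum level. If the current maximum is odd, call its rightmost holder the *frontier*. If it is even, use its leftmost holder. Call a round *successful* if the frontier's message is not erased. The frontier is determined by earlier rounds, so the expected number of successful rounds is $\varphi T$.

When an odd level first becomes the maximum, only left agents hold it. The frontier then moves right by at most one position per round, and only in successful rounds. The maximum increases, by one, only when this level is delivered to a right agent. That takes at least $m+1\ge\sqrt\chi/2$ successful rounds. The even case is symmetric.

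By Markov's inequality, with probability at least $\frac12$ there are at most $2\varphi T$ successful rounds. All levels are then at most $\ell_*$. Since $\hat x$ lies in the span of the queries, (17) proves the lemma. ∎

### 6.4 Choice of parameters

**(a)** Take $\rho=1$, $N=\ell_*+1$ and $\lambda^2=60\Delta/(LN)$. Then $f(0)\le\Delta$. On the event of Lemma 6, (15) gives

$$
|\nabla f(\hat x)|^2\ge\frac14\Big(\frac{L\lambda}{60}\Big)^2=\frac{L\Delta}{240N}.
$$

This event has probability at least $\frac12$, and $N\le2+4\varphi T/\sqrt\chi$. This proves (a).

**(b)** Take $M=L/(480\nu)\ge2$, $\rho^2=1-1/M$ and $\lambda^2=60\Delta/(LM)$. Then $F(0)\le M$, so $f(0)\le\Delta$. By (16),

$$
|\nabla f|^2\ge\frac{L}{240M}f=2\nu f,
$$

so $f$ is $\nu$-PŁ. Choose $N$ so large that $\sum_{j=\ell_*+2}^N\rho^{2j}\ge\frac M2\rho^{2(\ell_*+2)}$. On the event of Lemma 6, every term $j\ge\ell_*+2$ of $F$ equals $\rho^{2j}$ at the output. Using $\rho^2\ge e^{-2/M}$, we get

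$$
f(\hat x)\ge\frac\Delta2e^{-2(\ell_*+2)/M}\ge\frac{\Delta}{2e^3}\exp\Big(-\frac{8\varphi T}{M\sqrt\chi}\Big).
$$

The event has probability at least $\frac12$, and $4e^3<81$. This proves (b). ∎

## 7. Scope of the optimality claims

Theorem 2 is a worst case over graphs, compressors and dimensions. A particular graph or compressor may allow faster methods. We have not shown that the additive start-up term in (1), or the logarithm in Theorem 3, is necessary.

The identity belongs to (Loc), so Theorem 2 with $\varphi=1$ shows that the order $\sqrt\chi/T$ cannot be improved over that class. Whether the remaining terms in its $\tau$ are necessary is open.
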